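\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Mb}{\overline{\mathfrak{M}}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Moduli of log twisted $N$-extended SUSY curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wakabayashi compactified the moduli superstack of pointed $N=1$ SUSY curves by means of log twisted curves. We extend his theorem to any number $N$ of odd directions, with Neveu--Schwarz and Ramond punctures, over $\ZZ[\frac12]$. To do so we allow the nodes to have diagonalizable stabilizers of positive dimension. For every $N$, the semistable curves form a supersmooth algebraic superstack of finite type with normal crossing boundary. When it is nonempty, its bosonic reduction has a projective adequate moduli space if and only if $N\le3$. In characteristic zero, semistable reduction holds for families of smooth semistable curves if and only if $N\le3$ or there is at least one puncture.
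\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{0.1}
The purpose of this paper is to compactify moduli of SUSY curves with extended supersymmetry. A smooth $\mr{SUSY}_N$ curve is a smooth supercurve of dimension $1|N$ with a distribution $\mc D\subset\mc T$ of rank $0|N$ whose bracket $\mc D\otimes\mc D\to\mc T/\mc D$ is nondegenerate. Its local symmetries form the contact superalgebra $K(1|N)$ (cf.\ \cite{Coh}, \cite{KL}). For $N=1$ the underlying bosonic object is a spin curve. In general it is a curve together with a bundle of rank $N$ carrying a nondegenerate symmetric form with values in the canonical bundle. This bundle has moduli of its own, and it degenerates along with the curve. We consider the following question.
\begin{quote}\itshape
For which $N$ does the moduli superstack of $\mr{SUSY}_N$ curves have a smooth compactification by nodal curves?
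\end{quote}

\subsection*{0.2}
For $N=1$ there are two constructions. Deligne \cite{Del} introduced stable supercurves. Their moduli superstack over $\mathbb C$, with both kinds of punctures, was shown to be smooth, proper and Deligne--Mumford by Felder--Kazhdan--Polishchuk \cite{FKP} and Moosavian--Zhou \cite{MZ}; see also \cite{Ott}. Wakabayashi \cite[Theorem A]{Wak} used twisted spin curves (\cite{AV}, \cite{AJ}, \cite{Chi}) with their log structures \cite{Ols}. For an even integer $\lambda$ invertible on the base, he proved that stable log twisted $\mr{SUSY}_1$ curves with $r$ Ramond punctures and nodes of order $\lambda$ form a superproper and supersmooth Deligne--Mumford superstack. We know of no earlier compactification for $N\ge3$, where the identity component of $O(N)$ is nonabelian.

\subsection*{0.3}
Fix an integer $N\ge1$, a positive even integer $\lambda$, and integers $g,n,r\ge0$ with
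\[\kappa:=2g-2+n+r>0 .\]
We work over $\ZZ[\frac12]$ and do not invert $\lambda$. Let $\Mb^{\log}=\Mb^{N,\log}_{g,n,r,\lambda}$ be the category, fibered over fs log superschemes, of semistable log twisted $\mr{SUSY}_N$ curves of genus $g$ with $n$ Neveu--Schwarz (NS) and $r$ Ramond punctures (Definitions \ref{susy} and \ref{ss}). A subscript $t$ denotes bosonic reduction.

\begin{thmA}\leavevmode
\begin{itemize}
\item[(i)] $\Mb^{\log}$ is represented by a log superstack whose underlying superstack $\Mb$ is algebraic, supersmooth and of finite type over $\ZZ[\frac12]$. Its relative superdimension is $3g-3+n+r\,|\,2g-2+n+\frac r2$ if $N=1$, and
\[d\,|\,d+2^{N-2}n,\qquad d=2^{N-1}\bigl(g-1+(1-\tfrac N4)\kappa\bigr),\]
if $N\ge2$. The log structure comes from a relative normal crossing divisor. The complement $\mf M$ of this divisor classifies all smooth pointed $\mr{SUSY}_N$ curves whose underlying vector bundle is semistable.
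\item[(ii)] There is a smooth surjection from $\Mb_t$ to a smooth stack which has a projective adequate moduli space. It is an isomorphism if $N\le3$, and a gerbe if $N=4$ and $n+r>0$. In these cases $\Mb$ is universally closed over $\ZZ[\frac12]$.
\item[(iii)] If $N=1$, then $\Mb$ is superproper. Over $\ZZ[\frac1\lambda]$ it is Deligne--Mumford, and for $n=0$ it is the superstack of \cite{Wak}.
\item[(iv)] Let $N$ be arbitrary and $n+r>0$. Let $R$ be a discrete valuation ring over $\ZZ[\frac12]$ whose fraction field $K$ has characteristic zero. Then every $K$-point of $\mf M$ extends to an $R$-point of $\Mb$, after an extension of $R$.
\item[(v)] Let $N\ge4$. Then no nonempty open substack of $\Mb_t$ is separated or has an adequate moduli space. If moreover $n=r=0$, the conclusion of \textup{(iv)} is false.
\end{itemize}
\end{thmA}

\subsection*{0.4}
We add some comments on the statement. The superstack is nonempty whenever $r$ is even. For $N\ge2$, stabilizers of positive dimension already occur on smooth curves. As for vector bundles, properness must therefore be replaced by the existence of a projective adequate moduli space \cite{Alp}; in characteristic zero this is a good moduli space. Parts (ii) and (v) show that it exists exactly for $N\le3$.

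Both obstructions in (v) occur over a fixed smooth curve, so they are not caused by our choice of boundary. One question remains open here: for $N\ge5$ and $n+r>0$ we prove (iv), but we do not prove that $\Mb$ is universally closed.

\subsection*{0.5}
We now describe the method and its sources. When an orthogonal bundle degenerates, each node acquires a local monodromy, which is a conjugacy class in the compact group $O(N)$. These classes form two simplices whose vertices are the classes of involutions. A node with stabilizer $\mu_\lambda$ realizes only finitely many classes. In \S1 we divide the smoothing parameter of a node into one summand for each vertex, and we replace the node by a quotient of a product of nodes. The resulting Artin stack is still log smooth of dimension one, and it does not depend on an ordering of the branches. In \S2 we define $\mr{SUSY}_N$ structures on such curves and study them in coordinates. In \S3 we compare them with orthogonal bundles and construct the moduli superstack. Semistability is treated in \S4, and Theorem A is proved in \S5.

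The plan of thickening a bosonic atlas in the odd directions comes from \cite{LR} and \cite{Wak}. The use of an alcove to degenerate principal bundles is due to Solis \cite{Sol}, following Gieseker \cite{Gie} and Martens--Thaddeus \cite{MT}; see also \cite{Bal}. These authors use chains of rational curves. Vector bundles on related toric Artin stacks are studied in \cite{BCW}. Torsion-free sheaves with a symmetric form go back to Sorger \cite{Sor} and Faltings \cite{Fal}, and the deduction of their moduli from moduli of sheaves is in the spirit of \cite{Sor} and \cite{Bu}. The lattice argument in \S4.1 is standard for representations \cite{Ser}. The map to a Quot scheme in \S4.3 imitates the Grassmannian embedding of a wonderful compactification \cite{DP}. Our two-step definition of semistability follows Schmitt \cite{Sch}.

\section{Multitwisted curves and orthogonal bundles}

This section concerns the bosonic objects. We define the curves, specify the bundles allowed on them, and show that these form an algebraic stack.

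\subsection{Conventions}
All rings are $\ZZ[\frac12]$-algebras. A superscheme $S$ is locally the spectrum of a supercommutative ring in which the ideal $\mc N_S$ generated by the odd elements is nilpotent. We write $S_t$ for the scheme defined by $\mc N_S$. Superscripts $+$ and $-$ denote even and odd parts.

A superstack is a stack for the \'etale topology on superschemes. It is \emph{algebraic} if it receives a representable smooth surjection from a superscheme. Its restriction to schemes is denoted by a subscript $t$. Quasi-compactness, universal closedness and superproperness refer to this restriction.

As in \cite[\S2]{Wak}, a log structure $M_S$ is a log structure on $\mc O_S^+$. All log structures are fs, and $\overline M_S=M_S/(\mc O_S^+)^\times$ is written additively. We regard log superstacks as fibered categories over log superschemes.

\subsection{Multitwisted curves}
Let $C/S$ be a stable log curve \cite{Kat} of genus $g$ over a log scheme. It has $n+r$ markings, of which the first $n$ are called NS and the others Ramond. Let $\Sigma$ be the sum of all markings and $\Sigma_R$ the sum of the Ramond markings. At a node $e$ over a geometric point $s$, the branch coordinates $z,w\in M_C$ satisfy $\bar z+\bar w=\ell_e\in\overline M_{S,s}$.

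\begin{defi}
A \emph{multitwisted curve} over $S$ is a pair $(C,\delta)$, where $\delta=(\delta_0,\dots,\delta_N)$ consists of sections of the pull-back of $\overline M_S$ to the nodal locus of $C/S$. We require, at each node $e$, that
\[\ell_e=\lambda\sum_j\delta_{e,j}\]
and that all elements of the \emph{support} $J_e=\{j:\delta_{e,j}\neq0\}$ have the same parity. It is \emph{minimal} if, for each $s$, the $\delta_{e,j}$ with $j\in J_e$ form a basis of the monoid $\overline M_{S,s}$.
\end{defi}

Multitwisted curves are represented by a log stack whose underlying stack $\mf T$ classifies the minimal ones. Indeed, take an \'etale chart $\Spec B$ of $\overline{\mc M}_{g,n+r}$ with boundary equations $f_e$. Over it, $\mf T$ is the open substack of
\[\Bigl[\Spec B[t_{e,j},u_e^{\pm1}]\big/\bigl(f_e-u_e{\textstyle\prod_j}t_{e,j}^\lambda\bigr)\Big/{\textstyle\prod_{e,j}}\Gm\Bigr]\]
given by the parity condition, and the $t_{e,j}$ define the log structure. So $\mf T$ is algebraic and of finite type, with quasi-affine diagonal.

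To $(C,\delta)$ we attach a functor $\pi:\mc C\to C$ on log schemes. Near a node $e$, a lift of $W\to C$ to $\mc C$ is a collection of sections $\xi_j,\xi_j'$ of $\overline M_W$ such that
\[\xi_j+\xi'_j=\delta_{e,j},\qquad\lambda\sum_j\xi_j=\bar z,\qquad\lambda\sum_j\xi'_j=\bar w .\]
Near an NS marking with equation $z$, a lift is a section $\xi$ with $2\xi=\bar z$. Elsewhere $\mc C=C$. These conditions are symmetric in the branches, and they have a unique solution where $\bar z=0$ or $\bar w=0$. Hence they glue.

\subsection{Charts}\label{charts}
Let $S=\Spec B$. At a node, let $\varepsilon\in\{0,1\}$ be the parity of the support and put $J=\{0\le j\le N:j\equiv\varepsilon \bmod 2\}$. After localizing, lift the $\delta_{e,j}$ to $M_S$, and let $t_j\in B$ be their images. For $m\in\mathbb N^J$ write $x^m=\prod x_j^{m_j}$, and put $\one=(1,\dots,1)$. Consider the following data.
\[
\begin{array}{c|c|c|c|c}
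\text{type}&A&H&\text{weight of }v&\text{coordinates}\\ \hline
\text{node}&B[x_j,y_j]_{j\in J}/(x_jy_j-t_j)&\Gm^J\times\mu_2&(-\frac\lambda2\one,\mr{sgn})&
\begin{array}{l}z=v^2x^{\lambda\one}\\ w=v^{-2}y^{\lambda\one}\end{array}\\
\text{NS}&B[x]&\Gm\times\mu_2&(-1,\mr{sgn})&z=v^2x^2\\
\text{Ramond}&B[x]&\Gm&-1&z=vx
\end{array}
\]
The $x$'s have the standard weights, the $y$'s have the opposite weights, and $\mu_2$ acts trivially on $A$. The ring $A[v^{\pm1}]^H$ is $B[z,w]/(zw-t^{\lambda\one})$ in the first case and $B[z]$ in the others.

A \emph{chart} is an affine \'etale $U=\Spec R_U\to C$ with a strict \'etale map to $\Spec A[v^{\pm1}]^H$. At unmarked smooth points we use the last row with $z$ invertible. Then
\[\mc C\times_CU=\bigl[\Spec\bigl(R_U\otimes_{A[v^{\pm1}]^H}A[v^{\pm1}]\bigr)/H\bigr],\]
with log structure generated by $M_S$, the $x$'s and the $y$'s. At a node, for example, the $H$-torsor is the choice of lifts $x_j\in M_W$ of the $\xi_j$ and of a square root $v$ of the unit $z/x^{\lambda\one}$. If $t_j$ is a unit, the index $j$ can be deleted by setting $x_j=1$. When one index remains, we have the usual twisted node with stabilizer $\mu_\lambda$.

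Thus $\mc C$ is an algebraic stack, flat over $S$, and its formation commutes with base change. Since $H$ is diagonalizable, $\pi$ is universally closed, and $\pi_*$ is exact and commutes with base change. The direct image of a vector bundle is finitely presented and $S$-flat. The log cotangent bundle is $\omega=\pi^*\omega_{C/S}(\Sigma)$, with local generator $dv/v$.

On a nodal chart, let $L_m$ ($m\in\ZZ^J$) be the line bundle whose sections are the $\mu_2$-invariant functions of weight $m$. Put $M_m=\pi_*L_m$. Multiplication by $v^{-2}$ gives $L_m\cong L_{m+\lambda\one}$. If $0\le m\le\lambda\one$, put
\[e_m=x^m,\qquad e'_m=v^{-2}y^{\lambda\one-m}.\]
The functions of weight $m$ in $A[v^{\pm2}]$ have the $B$-basis $z^ie_m,w^ie'_m$ ($i\ge0$). Hence $M_m$ has generators $e_m,e'_m$ and relations
\begin{equation}\label{rel}
we_m=t^me'_m,\qquad ze'_m=t^{\lambda\one-m}e_m .
\end{equation}

\subsection{Admissible bundles}\label{adm}
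On each chart we introduce odd variables $\theta^1,\dots,\theta^N$ with the following $H$-weights. In the Ramond case they all have weight $0$, and in the NS case they all have weight $\mr{sgn}$. At a node, define $m(j)\in\ZZ^J$ by $m(j)_i=\lambda/2$ for $i\ge j$ and $m(j)_i=0$ for $i<j$. We then take
\begin{itemize}
\item a pair of variables of weights $\pm m(j)$ for each $j\in J$ with $j\ge2$;
\item one variable of weight $\mr{sgn}$ if $\varepsilon=1$;
\item one variable of weight $0$ if $N-\varepsilon$ is odd.
\end{itemize}
Let $(q_{ab})$ be the symmetric matrix with a block $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for each pair and a diagonal entry $1$ for each other variable. The $\theta^a$ span a bundle $V_{\mr{st}}$ on $\mc C\times_CU$, and $(q_{ab})\,dv/v$ is a perfect $\omega$-valued form on it. At a node, $V_{\mr{st}}$ is a sum of bundles $L_m$ with $m$ in the set
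\begin{equation}\label{chain}
\{0\}\cup\{m(j),\ \lambda\one-m(j):j\in J\}\subset[0,\lambda]^J .
\end{equation}
This set is totally ordered for the componentwise order.

\begin{defi}
A vector bundle $V$ on $\mc C$ is \emph{admissible} if it is isomorphic to $V_{\mr{st}}$ \'etale locally on $C$. An \emph{orthogonal bundle} is an admissible bundle with a perfect symmetric form $q:V\otimes V\to\omega$. We write $\mf G\to\mf T$ for the stack of orthogonal bundles.
\end{defi}

For a finitely presented $S$-flat sheaf $F$ on $C$ with torsion-free fibers, put
\[\DD F=\sHom(F,\omega_{C/S}(\Sigma_R)).\]
Since nodal curves are Gorenstein, $\DD$ is an exact duality on such sheaves and commutes with base change.

\begin{lemma}\label{forms}
Any two perfect symmetric forms on an admissible bundle are isometric \'etale locally on $C$. The same holds for two symmetric isomorphisms $F\to\DD F$.
\end{lemma}
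\begin{proof}
Work over a strictly henselian local ring $O$ of $C$, and write $q'=q(\sigma\,\cdot,\cdot)$ with $\sigma$ self-adjoint. Both $\sigma$ and $\sigma^{-1}$ are integral over $O$. So $O[\sigma]$ is a product of strictly henselian local rings in which $\sigma$ is a unit. A square root $\tau\in O[\sigma]$ of $\sigma$ is self-adjoint, and $q'=q(\tau\,\cdot,\tau\,\cdot)$.
\end{proof}

We next compute homomorphisms at a node $e$ over an algebraically closed field $k$, using completed stalks. Delete the indices outside $J_e$, so that all $t_j$ vanish. Then $M_0=\mc O_C$, and $M_m=k[[z]]e_m\oplus k[[w]]e'_m$ for $0<m<\lambda\one$. For $m,m'$ in \eqref{chain}, a homomorphism $M_m\to M_{m'}$ is determined by its restrictions to the two punctured branches,
\[e_m\mapsto a(z)e_{m'},\qquad e'_m\mapsto b(w)e'_{m'} .\]

\begin{lemma}\label{hom}
The sections of $\sHom(L_m,L_{m'})$ correspond bijectively to the pairs of power series $(a,b)$ with
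\[b(0)=0\ \text{ if }m<m',\qquad a(0)=0\ \text{ if }m>m',\qquad a(0)=b(0)\ \text{ if }m=m'.\]
The homomorphisms $M_m\to M_{m'}$ are given by the same pairs if $m=0$ or $m'=0$, and by all pairs of power series otherwise.
\end{lemma}
\begin{proof}
If $m<m'$, then $e_{m'-m}e_m=e_{m'}$ and $e'_{m'-m}e'_m=we'_{m'}$. If $m>m'$, the generators of $M_{m'-m}$ are $v^2x^{\lambda\one+m'-m}$ and $y^{m-m'}$. They send $e_m$ to $ze_{m'}$ and $e'_m$ to $e'_{m'}$, respectively. For $m=m'$ we get $\mc O_C$. The last assertion follows from the description of the $M_m$ above.
\end{proof}

\begin{lemma}\label{push}
Let $V,V'$ be admissible, with direct images $F,F'$. Then $F$ and $\pi_*\sHom(V,V')$ have torsion-free fibers. On each geometric fiber, $\pi_*\sHom(V,V')\to\sHom(F,F')$ is injective, and its cokernel has length at most $N^2$ at each node and vanishes elsewhere. A perfect form on $V$ induces an isomorphism $F\to\DD F$.
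\end{lemma}
\begin{proof}
All assertions can be checked on geometric fibers. At nodes they follow from Lemma \ref{hom}; the last one is the case $m'=0$. At an NS marking, $F$ has the basis $vx\theta^a$, in which the form is $z\,dv/v=\frac12dz$ times an invertible matrix. Elsewhere $\pi$ is an isomorphism.
\end{proof}

\subsection{Algebraicity}
\begin{prop}\label{Galg}
The morphism $\mf G\to\mf T$ is algebraic and locally of finite type, with affine diagonal.
\end{prop}
\begin{proof}
Let $S\to\mf T$ be a smooth affine chart and $s\in S$. We first construct an admissible bundle $V_0$ over an \'etale neighborhood of $s$. Let $e$ be a node of $C_s$ and $Z_e$ the component of the nodal locus through it. After localizing $S$, choose a chart $U$ which is an isomorphism over $Z_e$ and contains no other nodes or markings.

Let $m$ belong to \eqref{chain}. If $t^m$ or $t^{\lambda\one-m}$ is a unit, then $L_m$ is trivial near $e$. Otherwise the section $(z,w)=(t^m,t^{\lambda\one-m})$ passes through the node. After shrinking, it lifts to $U$ and defines a section of $C$, with ideal $I$. By \eqref{rel}, the rule $e_m\mapsto z-t^m$, $e'_m\mapsto t^{\lambda\one-m}-w$ defines a surjection $M_m\to I|_U$. Off $Z_e$ it is a surjection of line bundles, hence an isomorphism. Gluing gives a line bundle on $\mc C$ which is $L_m$ near $e$ and is pulled back from $C$ elsewhere. Take tensor products of these bundles and of the root bundles at the NS markings. A suitable direct sum of them is the required $V_0$.

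The algebra $\mc B=\pi_*\sEnd(V_0)$ is coherent and $S$-flat. The functor $V\mapsto\pi_*\sHom(V_0,V)$ identifies admissible bundles with \'etale locally free right $\mc B$-modules of rank one, compatibly with base change. Flat coherent $\mc B$-modules form a stack which is affine and of finite type over the algebraic stack of flat coherent sheaves on $C/S$. Local freeness of rank one is an open condition, because a generator on a fiber lifts and flatness applies. Finally, symmetric forms are sections of the flat sheaf $\pi_*(\mr{Sym}^2V^\vee\otimes\omega)$. They are parametrized by an affine scheme of finite type, and perfectness is open. The Isom functors are affine for the same reason.
\end{proof}

\section{Log twisted $\mr{SUSY}_N$ curves}

We now add the odd directions. The local theory rests on the identity \eqref{var} below, in which the only coefficient to be inverted is $2$.

\subsection{The definition}
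Let $S=\Spec B$ be a log superscheme and $(C,\delta)$ a multitwisted curve over $S_t$. The rings $A$ of \S\ref{charts} make sense over $B$, and a chart of $C$ extends uniquely to an \'etale $A[v^{\pm1}]^H$-algebra $R_U$. The \emph{standard model} is the log superstack
\[[\Spec\mc O/H],\qquad\mc O=R_U\otimes_{A[v^{\pm1}]^H}A[v^{\pm1}][\theta^1,\dots,\theta^N].\]
Like $\mc C$, it takes values in sets on log superschemes, so no $2$-morphisms arise. Its relative log tangent bundle is the equivariant module of $A$-linear derivations of $\mc O$. This has the basis $\partial=v\,\partial/\partial v$ and $\partial_a=\partial/\partial\theta^a$. We lower indices by $(q_{ab})$ and sum over repeated indices. The \emph{standard distribution} is spanned by the fields $\partial_a+\theta_a\partial$.

\begin{defi}\label{susy}
A \emph{log twisted $\mr{SUSY}_N$ curve} over a log superscheme $S$ consists of
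\begin{itemize}
\item a multitwisted curve $(C,\delta)$ over $S_t$;
\item a log superstack $X$ over $S$ with an identification $X_t=\mc C$, which \'etale locally on $C$ is isomorphic to a standard model, compatibly with this identification;
\item a subbundle $\mc D$ of rank $0|N$ of the relative log tangent bundle $\mc T$, such that $\frac12[\ ,\ ]:\mc D\otimes\mc D\to\mc T/\mc D$ is perfect.
\end{itemize}
Morphisms are cartesian squares preserving these data. The curve is \emph{smooth} if $C$ is smooth, and \emph{minimal} if $(C,\delta)$ is minimal.
\end{defi}

Thus NS punctures are orbifold points of order two, and Ramond punctures are the marked divisors of \cite{Wak}. For smooth unpointed curves this is the usual definition.

Let $X_0$ be the restriction of $X$ to $S_t$, and put $\nn=\mc N_{X_0}$. Then $V=\nn/\nn^2$ is admissible, $\mc D|_{\mc C}=V^\vee$ and $(\mc T/\mc D)|_{\mc C}=\omega^{-1}$. The inverse of the bracket makes $V$ an orthogonal bundle. We call $F=\pi_*V$ the \emph{underlying sheaf}. It is a vector bundle if $C$ is smooth.

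\begin{rema}\label{coord}
An isomorphism with a standard model is called a \emph{system of coordinates} $(v,\theta)$. Two systems at a point of $C$ define the same classes $\bar z,\xi_j$ in $\overline M_X$, up to an interchange of the branches. Apart from that interchange and a change of the lifts of the $\delta_{e,j}$, they therefore differ \'etale locally by a substitution $(v,\theta)\mapsto(uv,\theta')$. Here $u$ is an even invariant unit, and $\theta'^a$ is odd of the same weight as $\theta^a$. All these changes lift along nilpotent ideals, and a lift of a system of coordinates is again one. In particular, any chart of $\mc C$ together with an isomorphism $V\cong V_{\mr{st}}$ is locally induced by coordinates on $X$.

The models and their changes of coordinates involve $M_S$ only through lifts of the $\delta_{e,j}$. Let $\overline M^{\min}$ be the characteristic sheaf pulled back from $\mf T$. It follows that $X$ descends, uniquely up to unique isomorphism, to the log structure $M_S\times_{\overline M_S}\overline M^{\min}$. Hence log twisted $\mr{SUSY}_N$ curves are represented by the superstack $\mf S$ of minimal curves with its tautological log structure. It is a stack because all the data satisfy \'etale descent.
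\end{rema}

\subsection{Superconformal coordinates}
Coordinates are \emph{superconformal} if they make $\mc D$ the standard distribution. In any coordinates, $\mc D$ has a unique basis of the form $D_a=\partial_a+c_a\partial$, with $c_a$ odd and homogeneous. For a second system $(v',\theta')$ put
\[E_a=\frac{D_av'}{v'}-\theta'_bD_a\theta'^b .\]
The chain rule gives $D_a=(D_a\theta'^b)(\partial'_b+\theta'_b\partial')+E_a\partial'$. So $(v',\theta')$ is superconformal if and only if all $E_a$ vanish.

Replace $(v',\theta')$ by $(v'(1+f),\theta'+\eta)$ and put $\Phi=f+\theta'_b\eta^b$. By the Leibniz rule, $E_a$ becomes
\begin{equation}\label{var}
E_a+D_a\Phi-2(D_a\theta'^b)\eta_b-\frac{fD_af}{1+f}-\eta_bD_a\eta^b .
\end{equation}
The matrix $(D_a\theta'^b)$ is invertible. For any even invariant $\Phi$ there is therefore a unique $\eta$ for which the first three terms cancel, and this $\eta$ has the required weights.

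\begin{lemma}\label{darboux}
\leavevmode
\begin{itemize}
\item[(i)] Let $S\subset S'$ be a strict closed immersion with square-zero ideal $I$, and let $(X',\mc D')$ be a curve over $S'$. Superconformal coordinates over $S$ lift locally to $S'$. The sheaf of automorphisms of $(X',\mc D')$ which are trivial over $S$ is $\pi_*(\mc T/\mc D\otimes I)^+$.
\item[(ii)] If $S$ is a log scheme, any chart of $\mc C$ with an isometry $V\cong V_{\mr{st}}$ is locally induced by superconformal coordinates.
\end{itemize}
In particular, superconformal coordinates always exist locally.
\end{lemma}
\begin{proof}
(i) For any lift of the coordinates we have $E_a\in I\mc O$. Apply \eqref{var} with $\Phi=0$; the last two terms vanish because $I^2=0$. In superconformal coordinates, the automorphisms in question are the pairs $(f,\eta)$ in $I\mc O$ with $2\eta_a=D_a\Phi$. They correspond bijectively to the even invariant elements $\Phi\in I\mc O$. This is intrinsic, since $f\partial+\eta^b\partial_b=\Phi\partial+\eta^bD_b$.

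(ii) Choose coordinates inducing the given data. Since $[D_a,D_b]=(D_ac_b+D_bc_a)\partial$, we have $c_a\equiv\theta_a+s_{ab}\theta^b$ modulo $\nn^3$, with $(s_{ab})$ skew-symmetric. The substitution $f=-\frac12s_{ab}\theta^a\theta^b$, $\eta=0$ gives $E_a\in\nn^3$. Suppose that $E_a\in\nn^{2k-1}$ with $k\ge2$, and apply \eqref{var} with $\Phi=0$. Then $\eta\in\nn^{2k-1}$ and $f\in\nn^{2k}$, so the new $E_a$ lie in $\nn^{4k-3}\subset\nn^{2k+1}$. The process stops because $\nn^{N+1}=0$.

The last assertion follows from (ii) and (i) by induction on the powers of $\mc N_S$.
\end{proof}

Suppose that $S$ is a log scheme. For $k\ge2$, let $\mc U^k$ be the sheaf on $C$ of automorphisms of $(X,\mc D)$ which are the identity modulo $\nn^{2k-1}$. It is normal in the sheaf of all automorphisms. Put
\[\mc A_k=\pi_*\bigl(\omega^{-1}\otimes{\textstyle\bigwedge}^{2k}V\bigr).\]

\begin{lemma}\label{filt}
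The automorphisms inducing the identity on $\mc C$ and on $V$ are exactly the sections of $\mc U^2$. There are canonical isomorphisms $\mc U^k/\mc U^{k+1}\cong\mc A_k$, and $\mc U^k=1$ for $2k>N$.
\end{lemma}
\begin{proof}
Use superconformal coordinates. An automorphism inducing the identity on $\mc C$ and $V$ has $f\in\nn^2$ and $\eta\in\nn^3$. Then \eqref{var} gives $\partial_a\Phi\in\nn^3$ for all $a$. So $\Phi$ and $f$ lie in $\nn^4$, which proves the first assertion.

A section of $\mc U^k$ has $f\in\nn^{2k}$ and $\eta\in\nn^{2k-1}$. Modulo $\nn^{2k+1}$ it differs from the identity by a vector field, and these fields add under composition. The image of this field in $\mc T/\mc D$ is the leading term of $\Phi\partial$, which is a section of $\mc A_k$. By \eqref{var}, $2\eta_a\equiv\partial_a\Phi$ modulo $\nn^{2k+1}$. Hence the kernel of $\mc U^k\to\mc A_k$ is $\mc U^{k+1}$. Conversely, given $\Phi\in\nn^{2k}$, put $\eta_a=\frac12D_a\Phi$. The new $E_a$ lie in $\nn^{2k+1}$. The induction in Lemma \ref{darboux}(ii) removes them without changing the leading term. The last assertion follows because $\mc A_k=0$ for $2k>N$.
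\end{proof}

\subsection{Deformations}
Let $S$ be affine and put $\Theta=\pi_*((\mc T/\mc D)|_{X_0})$. This sheaf of $\mc O_{S_t}$-supermodules has a finite filtration with quotients
\begin{equation}\label{gr}
\pi_*\bigl(\omega^{-1}\otimes{\textstyle\bigwedge}^iV\bigr),\qquad0\le i\le N,
\end{equation}
the $i$-th of which has parity $i$. These quotients are flat and finitely presented sheaves on a proper family of curves. Hence there is a complex $P^0\to P^1$ of finite projective supermodules over $S_t$ which computes $R\Gamma(C,\Theta\otimes I)$ for every module $I$, compatibly with base change. In particular $H^2(C,\Theta\otimes I)=0$.

\begin{prop}\label{def}
Let $S\subset S'$ be a strict closed immersion of affine log superschemes, whose ideal satisfies $I^2=\mc N_{S'}I=0$. Every log twisted $\mr{SUSY}_N$ curve over $S$ lifts to $S'$. The groupoid of lifts is functorially a torsor under the Picard groupoid of $(\Theta\otimes I)^+$-torsors on $C$, that is, under $[(P^1\otimes I)^+/(P^0\otimes I)^+]$.
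\end{prop}
\begin{proof}
Local lifts exist because the standard model lifts with its distribution. By Lemma \ref{darboux}, any two are locally isomorphic, with automorphism sheaf $(\Theta\otimes I)^+$. So they form a gerbe on the \'etale site of $C$, which is neutral since $H^2=0$.

A global object of this gerbe is a curve in the sense of Definition \ref{susy}. Indeed, the transition maps multiply $z$ and $w$ by mutually inverse units. The lifts of the charts $U$ therefore glue to a stable log curve over $S'_t$, and $\delta$ is unchanged.
\end{proof}

\section{Superconformal structures and orthogonal bundles}

For $N=1$, a superconformal structure over a bosonic base is the same as a spin structure. We now give the corresponding statement for all $N$, and use it to construct an atlas of $\mf S$.

\subsection{The bosonic reduction}
Let $\varrho:\mf S_t\to\mf G$ be the morphism which takes a curve to its orthogonal bundle.

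\begin{prop}\label{tower}
The morphism $\varrho$ is an isomorphism for $N\le3$. For $N\ge4$ it is a composite
\[\mf S_t=\mf P_{\lfloor N/2\rfloor+1}\to\cdots\to\mf P_3\to\mf P_2=\mf G,\]
where $\mf P_{k+1}\to\mf P_k$ is a torsor under the Picard stack of $\mc A_k$-torsors on $C$, and has a section over every affine scheme. In all cases $\varrho$ is smooth, surjective and of finite type, with affine diagonal.
\end{prop}
\begin{proof}
Fix an orthogonal bundle over an affine scheme. The local $\mr{SUSY}_N$ curves with this orthogonal bundle form a gerbe $\mc K$ on $C$, by Lemmas \ref{forms} and \ref{darboux}(ii). Its automorphism sheaves are the $\mc U^2$. Let $\mc K_k$ be the gerbe obtained by dividing all Isom sheaves by $\mc U^k$, and define $\mf P_k$ by taking global objects of $\mc K_k$.

The gerbe $\mc K_2$ has a unique object and no automorphisms, while $\mc K_k=\mc K$ for $2k>N$. By Lemma \ref{filt}, the local lifts to $\mc K_{k+1}$ of an object of $\mc K_k$ form a gerbe banded by $\mc A_k$. It is neutral since $H^2(C,\mc A_k)=0$. So the global lifts form a torsor under the $\mc A_k$-torsors. The stack of these torsors is the quotient of one vector bundle by another, given by a two-term complex computing $R\Gamma(C,\mc A_k)$. This proves the last assertion.
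\end{proof}

\subsection{The moduli superstack}
\begin{prop}\label{alg}
The superstack $\mf S$ is algebraic and supersmooth, of relative superdimension $\rk P^1-\rk P^0$. The stack $\mf G$ is smooth. The log structures of both are defined by relative normal crossing divisors, whose complements are the loci of smooth curves.
\end{prop}
\begin{proof}
By Propositions \ref{Galg} and \ref{tower}, $\mf S_t$ is algebraic and locally of finite type, with quasi-affine diagonal. It is log smooth by Proposition \ref{def}, and its characteristic monoids are free. So it is smooth with normal crossing boundary. The same holds for $\mf G$, because $\varrho$ is strict, smooth and surjective.

\emph{Construction of an atlas.} Let $U_0=\Spec B_0\to\mf S_t$ be a smooth chart on which $P^0$ and $P^1$ are free. Put $U=\Spec\bigwedge_{B_0}(P^{1,-})^\vee$, with the log structure pulled back from $U_0$. Over $\Spec\mc O_U/\mc N_U^2$, twist the constant lift of the curve by the identity element of $P^{1,-}\otimes(P^{1,-})^\vee$. By Proposition \ref{def}, the result extends to a minimal curve $X_U$ over $U$. We shall prove that $U\to\mf S$ is representable and smooth.

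Let $T$ be the restriction to $U_0$ of the log tangent bundle of $U$. Represent the Kodaira--Spencer class of $X_U$ by a linear map $T\to P^1$. Then
\begin{equation}\label{ks}
T\oplus P^0\longrightarrow P^1
\end{equation}
is surjective. For the odd part this holds by construction, and for the even part it holds because $U_0\to\mf S_t$ is strict and smooth. Let $\mc E$ be the kernel, a projective supermodule.

Let $Y\to\mf S$ be a morphism from an affine superscheme, and let $Q=U\times_{\mf S}Y$, which is a sheaf. Give each $Y$-superscheme $W$ the pulled-back log structure. A point of $Q(W)$ is a log morphism $u:W\to U$ with an isomorphism $u^*X_U\cong X_W$; such a $u$ is strict by minimality.

Let $W\subset W'$ be a thickening over $Y$ as in Proposition \ref{def}. The extensions of $u$ form a nonempty torsor under $(T\otimes I)^+$. Fix one of them. It gives a curve which differs from $X_{W'}$ by some $c\in(P^1\otimes I)^+$. The extensions of our point of $Q$ then correspond to the even preimages of $c$ under \eqref{ks} tensored with $I$. We have shown:
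\begin{itemize}
\item[$(*)$] the extensions to $W'$ of a point of $Q(W)$ form, functorially, a nonempty torsor under $(\mc E\otimes I)^+$.
\end{itemize}

\emph{Representability of $Q$.} The restriction $Q_t=U_0\times_{\mf S_t}Y_t$ is a smooth $Y_t$-scheme. Let $Z_0\subset Q_t$ be an affine open on which $\mc E$ is free, and let $Q'\subset Q$ be the corresponding open subfunctor. Choose a smooth affine $Y$-superscheme $Z$ with $Z_t=Z_0$ and odd relative tangent bundle $\mc E^-$.

The identity of $\mc E^-$ defines by $(*)$ a map to $Q'$ from the closed subsuperscheme $\Spec(\mc O_{Z_0}\oplus(\mc E^-)^\vee)$ of $Z$. Repeated use of $(*)$ extends it to a map $Z\to Q'$ over $Y$. This map is bijective on points with values in schemes. It also identifies the relative tangent bundle of $Z$ along $Z_0$ with $\mc E$. At each step of the filtration of an affine $W$ by the powers of $\mc N_W$, it therefore induces a map of torsors under the same group. By induction $Z(W)=Q'(W)$.

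Hence $Q$ is a smooth $Y$-superscheme of relative dimension $\rk\mc E$. As $U_0$ varies, the $U$ form a smooth atlas with normal crossing boundary. The superdimension of $\mf S$ is $\rk T-\rk\mc E=\rk P^1-\rk P^0$.
\end{proof}

\section{Semistable orthogonal bundles}

The stack $\mf G$ is in general not of finite type. We select an open part with a projective moduli space by comparing $\mf G$ with a stack of torsion-free sheaves.

We use geometric invariant theory in the following form (\cite{Ses}, \cite{Alp}). Let $G$ be the product of a general linear group and a finite group. Let $Y\to\Spec B$ be an equivariant projective morphism of schemes of finite type over $\ZZ[\frac12]$, with an ample linearized bundle $L$. Then $[Y^{\mr{ss}}/G]$ has the adequate moduli space $\mr{Proj}\bigoplus_i\Gamma(Y,L^i)^G$, which is projective over $\Spec B^G$. Semistability can be tested on geometric fibers over $\ZZ[\frac12]$. We also recall that the morphism to an adequate moduli space is surjective and universally closed.

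\subsection{Torsion-free sheaves}
Let $\mf F$ be the stack of triples $(C,F,q)$ of the following kind: $C$ is a stable pointed curve, $F$ is a flat family of torsion-free sheaves of rank $N$ on every component, and $q:F\to\DD F$ is a symmetric isomorphism. Lemma \ref{push} gives a morphism $\rho:\mf G\to\mf F$.

For a coherent sheaf $E$ on a geometric fiber, put
\[\nu(E)=\chi(E)-\tfrac12\sum_{p\in\Sigma_R}\rk_pE,\]
where $\rk_p$ is the generic rank on the component through $p$. For torsion-free $E$, duality gives $\nu(\DD E)=-\nu(E)$. So $\nu(F)=0$ on $\mf F$. We call a sheaf with $\nu=0$ \emph{semistable} if $\nu\le0$ on all its subsheaves. This property is preserved by $\DD$, and on a smooth curve it is ordinary semistability.

\begin{prop}\label{F}
The semistable locus $\mf F^{\mr{ss}}$ is open and of finite type, and it has a projective adequate moduli space $M_{\mf F}$. \'Etale locally on $M_{\mf F}$ it has the form $[\Spec B/G]$, with $G$ as above.
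\end{prop}
\begin{proof}
Put $L=\omega_C(\Sigma)$. Then $\chi(E\otimes L)-\nu(E)$ is half the multiplicity of $E$ for the ample bundle $L^2(\Sigma_R)$. So our condition is the semistability of $F\otimes L$ for this polarization in the sense of Simpson.

By \cite{Sim} and \cite{Lan}, semistable sheaves with fixed Hilbert polynomial on a projective family form, locally on the base, a quotient $[Q^{\mr{ss}}/GL_m]$. Here $Q$ is projective over the base, and the linearization is a determinant of cohomology. \'Etale locally on its coarse space, $\overline{\mc M}_{g,n+r}$ is the quotient of an affine scheme by a finite group. The determinant line bundle is globally defined, so the local quotients glue to a scheme projective over that coarse space. The latter is projective by \cite{Knu}.

Having rank $N$ on every component is an open and closed condition. The symmetric isomorphisms $F\to\DD F$ form an affine scheme of finite type. Hence $\mf F^{\mr{ss}}$ has the stated local form, and it has an adequate moduli space which is affine and of finite type over a projective scheme. It remains to prove that $\mf F^{\mr{ss}}$ is universally closed.

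Let $R$ be a discrete valuation ring with uniformizer $\varpi$, and take a point of $\mf F^{\mr{ss}}$ over its fraction field. After extending $R$, the curve extends, and the sheaf extends to a flat sheaf $F$ with semistable special fiber. Call such an extension a semistable lattice. Through $q$, the dual $\DD F$ is a second semistable lattice. After rescaling $F$ we have
\[\varpi^k\DD F\subset F\subset\DD F\qquad\text{for some }k\ge1.\]

Define $\nu$ and semistability for sheaves killed by a power of $\varpi$ by using lengths. Since $\nu$ is additive, the semistable ones are closed under kernels, cokernels and extensions. They have no nonzero subsheaf with finite support. Moreover, a sublattice $E'$ of a semistable lattice $E$ is semistable if and only if $E/E'$ is. For one direction, write $E/E'$ as the cokernel of $E'/\varpi^i\to E/\varpi^i$. For the other, apply the snake lemma to multiplication by $\varpi$.

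If $k\ge2$, it follows that $F'=F+\varpi^{k-1}\DD F$ is a semistable lattice. It satisfies $\varpi^{k-1}\DD F'\subset F'\subset\DD F'$. So we may assume $k=1$. Adjoin a square root of $\varpi$, which makes $k=2$, and form $F'$ once more. At a generic point of the special fiber, the form on $F$ is diagonalizable with entries of valuation $0$ or $2$, so $F'$ is self-dual there. The semistable sheaf $\DD F'/F'$ thus has finite support, and it vanishes.
\end{proof}

\subsection{Properness}
\begin{prop}\label{proper}
The morphism $\rho:\mf G\to\mf F$ is proper, with finite diagonal. It is an isomorphism over the locus of smooth curves.
\end{prop}
\begin{proof}
Over smooth curves, $V$ is the twist of $\pi^*F$ by the root bundles at the NS markings. This gives the last assertion.

Let $F$ vary in a bounded family. Cover $\mf T$ by finitely many charts carrying a bundle $V_0$ as in Proposition \ref{Galg}. By Lemma \ref{push}, the modules $\pi_*\sHom(V_0,V)$ with $\pi_*V\cong F$ have bounded colength in $\sHom(\pi_*V_0,F)$, so they form a bounded family. Module structures and forms are data of finite type. Hence $\rho$ is of finite type.

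By Proposition \ref{alg}, smooth curves are dense in $\mf G$. It therefore suffices to check the valuative criteria for separatedness and properness on families with smooth generic fiber (the refined noetherian criteria of \cite{SP}). Let $(C,F,q)\in\mf F(R)$ be such a family. We may assume that $R$ is complete with algebraically closed residue field. We must show that the lift of the generic point to $\mf G$ extends after an extension of $R$, uniquely up to unique isomorphism.

\emph{Exponents.} Let $O$ be the strictly henselian local ring at a node $zw=\varpi^\ell$. It is the degree zero part of the regular $\ZZ/\ell$-graded local ring $O'$ obtained by adjoining $a,b$ of degrees $1,-1$, with $a^\ell=z$, $b^\ell=w$ and $ab=\varpi$. The module $F$ has depth two, so it is reflexive. The reflexive hull of $F\otimes O'$ is free with a homogeneous basis, and its degree zero part is $F$. Thus
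\[F\cong O'_{i_1}\oplus\cdots\oplus O'_{i_N}\]
for a unique multiset of degrees. We call the classes $i_s/\ell\in\mathbb Q/\ZZ$ the \emph{exponents}. They are unchanged by extension of $R$. Since $F$ is self-dual, their multiset is stable under negation.

Let $\varepsilon$ be the parity of the multiplicity of the exponent $\frac12$. Remove one exponent $\frac12$ if $\varepsilon=1$, and one exponent $0$ if $N-\varepsilon$ is odd. The remaining ones are uniquely of the form $\pm\alpha_1,\dots,\pm\alpha_h$ with
\[\tfrac12=:\alpha_0\ge\alpha_1\ge\dots\ge\alpha_h\ge\alpha_{h+1}:=0 .\]

A lift of $C$ to $\mf T(R)$ is determined, up to unique isomorphism, by the valuations $n_j$ of the $t_{e,j}$ at each node. These are subject only to the parity condition and to $\lambda\sum n_j=\ell$. By \eqref{rel}, $M_m$ has exponent $\sum m_jn_j/\ell$. From the list of weights in \S\ref{adm}, $\pi_*V_{\mr{st}}$ has the same exponents as $F$ if and only if the support has parity $\varepsilon$ and
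\begin{equation}\label{bary}
n_{\varepsilon+2i}=\frac{2\ell}\lambda(\alpha_i-\alpha_{i+1}),\qquad0\le i\le h .
\end{equation}

\emph{Existence.} After a ramified extension, the numbers \eqref{bary} are nonnegative integers, and they define a point of $\mf T(R)$. Near each node, $F$ is isomorphic to $\pi_*V_{\mr{st}}$, and it is isometric to it by Lemma \ref{forms}. Use this isometry to glue $V_{\mr{st}}$ to the orthogonal bundle that $F$ defines away from the nodes.

\emph{Uniqueness.} By \eqref{bary}, two extensions $V,V'$ live on the same $\mc C$. They are identified away from the nodes of the special fiber. The sheaf $\pi_*\sHom(V,V')$ is flat with torsion-free fibers, hence reflexive. So the identification extends uniquely, and so does its inverse. The extension is an isometry by flatness.

Finally, the diagonal of $\rho$ is proper and quasi-affine, hence finite.
\end{proof}

\subsection{A relatively ample line bundle}
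Define a line bundle on $\mf G$ by
\[\mc L=\det R\Gamma(C,\pi_*\sEnd V)^{-1}.\]

\begin{prop}\label{ample}
Let $S\to\mf F$ be a morphism from an affine scheme of finite type. Then the coarse space \cite{KM} of $\mf G\times_{\mf F}S$ is projective over $S$, and a power of $\mc L$ descends to an ample bundle on it.
\end{prop}
\begin{proof}
Choose a vector bundle $E$ on $C$ with a surjection to $F$. By Lemma \ref{push}, the map $\pi_*\sEnd V\to E^\vee\otimes F$ is injective on fibers. Its cokernel $\mc Q$ is therefore flat, and it defines a morphism
\[\mf G\times_{\mf F}S\longrightarrow\mr{Quot}_{C/S}(E^\vee\otimes F).\]
This morphism is proper by Proposition \ref{proper}. \'Etale locally on $S$, choose an ample divisor $Z$ in the smooth unmarked locus of $C$. For large $i$, the bundle $\det R\Gamma(\mc Q(iZ))$ is ample on the relevant components of the Quot scheme. Since $\pi_*\sEnd V=\sEnd F$ near $Z$, its pull-back differs from $\mc L$ by a line bundle from $S$. It thus suffices to prove that the morphism has finitely many points in each geometric fiber.

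There are finitely many choices for the supports $J_e$. Take two points of one geometric fiber with the same supports. They are orthogonal bundles $V,V'$ on the same $\mc C$, with an isometry $\phi:\pi_*V\to\pi_*V'$ that carries $\pi_*\sEnd V$ onto $\pi_*\sEnd V'$. We show that $\phi$ comes from an isomorphism in $\mf G$ over the identity of $C$.

This is a question at each node $e$, where we identify $V$ and $V'$ isometrically with $V_{\mr{st}}$. Group the summands into blocks according to their weights $m$. By Lemma \ref{hom}, the completion $\mc B$ of $\pi_*\sEnd V$ consists of the pairs of matrices $(a(z),b(w))$ such that $a(0)$ is block triangular, $b(0)$ is block triangular in the opposite sense, and their diagonal blocks agree.

Write $\phi=(\phi_1(z),\phi_2(w))$. As $\phi$ normalizes $\mc B$, the matrices $\phi_1(0)$ and $\phi_2(0)$ preserve the respective flags. Their $m$-th diagonal blocks induce the same conjugation on a full matrix algebra, so the second is a scalar $c_m$ times the first. If the weight $0$ occurs, then $c_0=1$ by Lemma \ref{hom}. Consequently
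\[\phi=\phi_c\psi,\qquad\phi_c=(1,\mr{diag}(c_m)),\qquad\psi\in\mc B^\times .\]
The form pairs a block $m\neq0$ with the block $\lambda\one-m$, and taking adjoints preserves $\mc B$. From $\phi^*\phi=1$ we obtain $\phi_c^*\phi_c\in\mc B$. This means that $c_mc_{\lambda\one-m}=1$.

On the other hand, each $\gamma\in\Gm^{J_e}$ with $\gamma^{\lambda\one}=1$ is an automorphism of our point of $\mf T$ over $C$. It acts on the chart by $y_j\mapsto\gamma_jy_j$, and it fixes $x_j$, $v$ and $\theta^a$. It preserves $V_{\mr{st}}$ with its form, fixes $e_m$, and multiplies $e'_m$ by $\gamma^{-m}$.

Solve the equations $\gamma^{-m(j)}=c_{m(j)}$ for $j\in J_e$ successively, starting from the largest $j$; put $c_m=1$ if the weight $m$ does not occur. For the smallest $j$ we have $m(j)=\frac\lambda2\one$ and $c_{m(j)}^2=1$, so $\gamma^{\lambda\one}=1$. Thus $\phi_c$ is induced by $\gamma$, and $\psi$ is an isometry of $V_{\mr{st}}$. The two points are isomorphic.
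\end{proof}

\subsection{Semistability}
Let $\varphi:\rho^{-1}(\mf F^{\mr{ss}})\to M_{\mf F}$ be the natural morphism.

\begin{defi}\label{ss}
A point of $\mf G$ is \emph{semistable} if it lies in $\rho^{-1}(\mf F^{\mr{ss}})$ and some local section of $\varphi_*\mc L^i$, with $i>0$, does not vanish at it. These points form an open substack $\mf G^{\mr{ss}}$. A log twisted $\mr{SUSY}_N$ curve is \emph{semistable} if its orthogonal bundle is semistable at every point of the base.
\end{defi}

\begin{prop}\label{git}
The stack $\mf G^{\mr{ss}}$ is of finite type and has a projective adequate moduli space. A point with $C$ smooth is semistable if and only if $F$ is semistable. If $N=1$, then $\mf G^{\mr{ss}}=\mf G$ and this stack is proper.
\end{prop}
\begin{proof}
Work \'etale locally on $M_{\mf F}$, where $\mf F^{\mr{ss}}=[\Spec B/G]$. Let $Y$ be the coarse space of $\mf G\times_{\mf F}\Spec B$. Coarse spaces commute with flat base change, so $G$ acts on $Y$. By Proposition \ref{ample}, a power of $\mc L$ gives an ample linearized bundle on $Y$, and $\mf G^{\mr{ss}}$ is the preimage of $[Y^{\mr{ss}}/G]$. A coarse space morphism is adequate \cite{Alp}. Hence $\mr{Proj}_{M_{\mf F}}\bigoplus_i\varphi_*\mc L^i$ is an adequate moduli space of $\mf G^{\mr{ss}}$, and it is projective.

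Suppose that a geometric point $y\in Y$ is unstable. Apply the Hilbert--Mumford criterion \cite[Theorem 1.4]{Kem} to the affine cone over $Y$. It gives a cocharacter of $G$ under which $y$ has a limit $y_0$, with nonzero weight on $\mc L$ at $y_0$. The point $y_0$ lies over the same stable curve $C$, and the cocharacter acts by automorphisms of its image $(C,F_0,q_0)$ in $\mf F^{\mr{ss}}$.

Suppose that $C$ is smooth, and let $F_0=\bigoplus F_{(i)}$ be the weight decomposition. All summands have the same slope, since $F_0$ is semistable. The weight on $\det R\Gamma(\sEnd F_0)$ is then
\[(1-g)\sum_{i,i'}(i-i')\rk F_{(i)}\rk F_{(i')}=0,\]
a contradiction.

If $N=1$, the stabilizers in $\mf F$ are finite, since an isometry is $\pm1$ on each component. So there is no such cocharacter. Moreover every $F$ is semistable: for $E\subset F$ the form gives an injection $E\to\DD E$ with cokernel of finite length, whence $\nu(E)\le-\nu(E)$. Thus $\mf G^{\mr{ss}}=\mf G$, and this stack has quasi-finite separated diagonal. For such a stack, the morphism to an adequate moduli space is a separated coarse moduli morphism \cite[\S8]{Alp}. Hence $\mf G$ is proper.
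\end{proof}

\section{The proof of Theorem A}

By definition, $\Mb$ is the open subsuperstack of $\mf S$ with $\Mb_t=\varrho^{-1}(\mf G^{\mr{ss}})$. We prove the five assertions in order.

\subsection{Representability and dimension}
Apart from the dimension, (i) follows from Remark \ref{coord} and Propositions \ref{tower}, \ref{alg} and \ref{git}. The superdimension is $-\chi(\Theta^+)\,|\,-\chi(\Theta^-)$, and it can be computed on a smooth curve. There $V$ has slope $\kappa/2$. The stabilizer of an NS marking acts on $\bigwedge^iV$ by $(-1)^i$. So the $i$-th sheaf in \eqref{gr} has slope $(\frac i2-1)\kappa$ for even $i$, and $(\frac i2-1)\kappa-\frac n2$ for odd $i$. By Riemann--Roch, the superdimension is
\[\sum_{i\ \mr{even}}\binom Ni\Bigl(g-1+(1-\tfrac i2)\kappa\Bigr)\ \Big|\ \sum_{i\ \mr{odd}}\binom Ni\Bigl(g-1+(1-\tfrac i2)\kappa+\tfrac n2\Bigr).\]
For $N=1$ this is the stated value. For $N\ge2$, use the identities $\sum\binom Ni=2^{N-1}$ and $\sum i\binom Ni=2^{N-2}N$, which hold for either parity of $i$.

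\subsection{The cases $N\le4$}
The surjection in (ii) is $\varrho:\Mb_t\to\mf G^{\mr{ss}}$. Its target is universally closed, and it is an isomorphism for $N\le3$.

Let $N=4$ and $n+r>0$. By Proposition \ref{tower}, $\varrho$ is a gerbe if $H^1(C,\mc A_2)=0$ on all geometric fibers. Put $L=\det V\otimes\omega^{-2}$, so that $L^2\cong\mc O$ and $\mc A_2=\pi_*L\otimes\omega_C(\Sigma)$. The bundle $L$ is trivial near the markings, and it is $L_0$ or $L_{\frac\lambda2\one}$ near each node. So $\pi_*L$ is torsion-free and isomorphic to its $\mc O_C$-dual, by Lemma \ref{hom}. Hence $H^1(C,\mc A_2)$ is dual to $H^0(C,\pi_*L(-\Sigma))$. The square of a section of this sheaf is a constant which vanishes at a marking, so the section is zero. A gerbe is a universal homeomorphism, and (ii) follows.

Let $N=1$. Then $\Mb_t=\mf G$ is proper by Proposition \ref{git}. Now invert $\lambda$. Each support $J_e$ has one element, so $\mf T$ is Deligne--Mumford. So is $\mf G$, because the isometry group of $V$ is $\mu_2$. The line bundle $V^\vee$ has negative degree on every component, so $H^0(\Theta^-)=0$ on all fibers. In the proof of Proposition \ref{alg} we may therefore take $U_0$ \'etale and $P^{0,-}=0$. Then $\mc E=0$, and the atlas is \'etale.

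In this case $\mc C$ is a twisted curve with stabilizer $\mu_\lambda$ at each node, with the log structure of \cite{Ols}. For $n=0$, every square root of $\omega$ on such a curve is admissible for exactly one choice of supports. Namely, $J_e=\{0\}$ if $\mu_\lambda$ acts trivially on its fiber at $e$, and $J_e=\{1\}$ otherwise. So Definition \ref{susy} reduces to the definition in \cite[\S3]{Wak}, where the parametrizations of the marked divisors by $\mathbb A^{0|1}$ are understood to exist locally on the base. This proves (iii).

\subsection{Semistable reduction for all $N$}
Let $n+r>0$ and let $X\in\mf M(K)$ be as in (iv). Since $\mf G^{\mr{ss}}$ is universally closed, $\varrho(X)$ extends to a point of $\mf G^{\mr{ss}}(R)$ after an extension of $R$. By Proposition \ref{tower}, this point lifts to some $X'\in\Mb(R)$.

On the generic fiber, $\mc A_k$ is the tensor product of $\bigwedge^{2k}F$ and a line bundle. In characteristic zero, exterior powers of a semistable bundle are semistable \cite[\S3.2]{HL}. For $k\ge2$, the slope of $\mc A_k$ is $(k-1)\kappa\ge\kappa>2g-2$. Hence $H^1(C_K,\mc A_k)=0$ for all $k\ge2$. Proposition \ref{tower} now shows that $X'_K\cong X$, which proves (iv).

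\subsection{Sharpness}
Let $N\ge4$ and $k=\lfloor N/2\rfloor$. By Lemma \ref{filt}, the vector group $H^0(C,\mc A_k)$ is a normal subgroup of the stabilizer of any geometric point of $\Mb_t$. Its dimension is at least
\[\chi(\mc A_k)=\binom N{2k}\bigl((k-1)\kappa+1-g\bigr)\ge g-1+n+r>0 .\]
So no stabilizer is proper or geometrically reductive. A separated stack has proper stabilizers. A nonempty stack with an adequate moduli space has a point with geometrically reductive stabilizer, namely the closed point of any geometric fiber \cite[\S9]{Alp}. This proves the first part of (v).

Now let also $n=r=0$. Fix a smooth complex curve $C$ of genus $g$ and a theta characteristic $L$. Let $W$ be a unimodular quadratic module of rank $N$ over a $\mathbb C$-algebra. There is a $\mr{SUSY}_N$ curve $X(W)$ with $V=L\otimes W$ which is functorial in $W$. Its distribution is spanned by the $\partial_a+\theta_a\,\partial/\partial z$, where $z$ is an \'etale coordinate on $C$ and the $\theta^a$ are a basis of $W$ times $\sqrt{dz}$. This is independent of $z$ because $\theta_b\theta^b=0$.

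With $X(W)$ as origin, the torsor $\mf P_3\to\mf P_2$ assigns to every curve with orthogonal bundle $L\otimes W$ a class
\[c\in H^1(\mc A_2)=H^1(C,\omega_C)\otimes{\textstyle\bigwedge}^4W={\textstyle\bigwedge}^4W .\]
By Proposition \ref{tower}, every class occurs. Take $K=\mathbb C((u))$ and $W=K^N$ with orthonormal basis $w_1,\dots,w_N$. Choose $X\in\mf M(K)$ with class
\[c=u^{-1}w_1\wedge w_2\wedge w_3\wedge w_4 .\]

Suppose that $X$ extends to $\Mb(R')$ for some extension $R'$ of $\mathbb C[[u]]$. By uniqueness of stable reduction, the underlying curve is $C_{R'}$. Let $F$ be the underlying bundle, and consider the lattice $W'=\mr{Hom}(L_{R'},F)$. Its reduction injects into $\mr{Hom}(L,F_0)$, where $F_0$ is the special fiber. Since $L$ is a simple object among semistable bundles of its slope, $L\otimes W'\to F$ is injective on the special fiber. Comparing ranks and degrees shows that it is an isomorphism.

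Thus $W'$ is unimodular and $c\in\bigwedge^4W'$. The induced form then gives $\langle c,c\rangle\in R'$. But $\langle c,c\rangle=u^{-2}$, a contradiction. This proves (v), and Theorem A follows. \qed

\end{document}
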